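\documentclass[12pt]{amsart}
\usepackage{bbm}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}

\numberwithin{equation}{section}

\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\charfun}{\ensuremath{\mathbbm 1}}
\DeclareMathOperator{\card}{card}

\begin{document}
\title[Unconditionality of periodic spline systems]{A short proof of the unconditionality of periodic orthonormal spline systems in $L^p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Keryan and Passenbrunner that periodic orthonormal spline systems, of any order and with arbitrary dense knots, are unconditional bases in $L^p$ for $1<p<\infty$. The only spline estimate we quote is the decay of the orthogonal spline projection on an interval.
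\end{abstract}
\maketitle

\section{Introduction}
This article deals with orthonormal systems of periodic splines whose knots are subject to no regularity condition. Fix a positive integer $k$. A sequence $(s_n)_{n\geq1}$ in the torus $\T=\mathbb R/\mathbb Z$ is \emph{admissible} if it is dense and takes no value more than $k$ times.

For $n\geq k$, let $\hat{\mathcal S}_n$ be the space of periodic splines of order $k$ with knots $s_1,\dots,s_n$. Its elements are polynomials of degree less than $k$ between neighbouring knots, and they are of class $C^{k-1-m}$ near a point listed $m$ times; for $m=k$ this is no condition. These spaces increase and $\dim\hat{\mathcal S}_n=n$. Choose an orthonormal basis $\hat f_1,\dots,\hat f_k$ of $\hat{\mathcal S}_k$ and, for each $n>k$, a function $\hat f_n\in\hat{\mathcal S}_n$ with $\|\hat f_n\|_2=1$ that is orthogonal to $\hat{\mathcal S}_{n-1}$. Then $(\hat f_n)_{n\geq1}$ is the \emph{periodic orthonormal spline system} of order $k$ with knots $(s_n)$.

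Our purpose is to give a new proof of the following result of K.~Keryan and M.~Passenbrunner \cite{KP}.

\begin{thm}\label{thm:uncond}
For every $k\in\mathbb N$, every admissible sequence $(s_n)_{n\geq1}$ and every $1<p<\infty$, the system $(\hat f_n)_{n\geq1}$ is an unconditional basis in $L^p(\T)$.
\end{thm}

The choice $s_1=\dots=s_k=0$ gives the orthonormal spline systems on $[0,1]$, so the proof covers those as well. They were studied first. For dyadic knots, unconditionality is due to S.~V.~Bo\v{c}karev \cite{Bockarev} when $k=2$ and to Z.~Ciesielski \cite{Ciesielski} for all $k$. Arbitrary knots were treated by G.~G.~Gevorkyan and A.~Kamont \cite{GK} for $k=2$ and by Passenbrunner \cite{P2014} for all $k$. The latter paper uses a decay estimate of Passenbrunner and A.~Shadrin \cite{PS}, which rests on Shadrin's theorem \cite{Shadrin} that orthogonal spline projections are uniformly bounded on $L^\infty$. On the torus, Keryan \cite{Keryan} settled the case $k=2$ before the general theorem was obtained in \cite{KP}. Later work gives other approaches under additional hypotheses: \cite{Pmulti} proves a weak type $(1,1)$ inequality for partitions with certain regularity properties, and \cite{GKP} uses a decomposition of Gundy type for a class of systems that includes discontinuous splines.

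We keep the central idea of \cite{GK,P2014,KP}, which is to attach to $\hat f_n$ a \emph{characteristic interval} $J_n$ and to measure distance from $J_n$ by counting knots. The proof becomes shorter for three reasons. First, we never compute $\hat f_n$. We let $J_n$ be the grid interval that carries the largest part of its $L^2$ norm. The required estimates then follow because $u\mapsto\langle u,\hat f_n\rangle\hat f_n$ is the difference of two spline projections. Second, all the combinatorics of the intervals $J_n$ is replaced by one inequality of Carleson type, Lemma~\ref{lem:carleson}, which comes from the elementary bound \eqref{eq:diag}. Third, we estimate sign changes directly, by means of the sum in Lemma~\ref{lem:bad}. This lemma takes the place of the four lemmas in \cite[Section~4]{KP} and needs no case analysis. No square function is used.

Section~\ref{sec:prel} states the results that we quote. In Section~\ref{sec:periodic} we carry the decay estimate over to the torus and study the characteristic intervals. Section~\ref{sec:techn} contains Lemma~\ref{lem:bad}, and Theorem~\ref{thm:uncond} is deduced in Section~\ref{sec:main}.

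No result of \cite{GK,P2014,KP} is assumed, but three further devices are borrowed from these papers: grouping indices by a number of intervening knots, H\"older's inequality with geometric weights, and the Calder\'on--Zygmund decomposition with local polynomial projections. The passage to the torus combines exhaustion of the real line, as in C.~de~Boor's paper \cite{deBoor}, with the comparison of two projections through boundary B-splines, as in \cite{P2017,KP}.

\section{Preliminaries}\label{sec:prel}
Functions are real-valued. We write $A\lesssim B$ if $A\leq CB$ with a constant $C$ that depends only on $k$, and $A\lesssim_p B$ if $C$ may also depend on $p$. The measure, complement and indicator function of a set $E$ are $|E|$, $E^c$ and $\charfun_E$.

An \emph{arc} is a nonempty connected subset of $\T$, possibly $\T$ itself. The Hardy--Littlewood maximal function of $u\in L^1(\T)$ is
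\[
\cM u(x)=\sup_{A\ni x}\frac1{|A|}\int_A|u|,
\]
where $A$ runs over open arcs. The sets $\{\cM u>\lambda\}$ are open, $|u|\leq\cM u$ almost everywhere, and $\|\cM u\|_p\lesssim_p\|u\|_p$ for $p>1$.

For an open arc $V\neq\T$, let $\Pi_Vu$ be the orthogonal projection of $u|_V$ onto the polynomials of degree less than $k$ on $V$, extended by zero outside $V$. Expansion in Legendre polynomials gives
\begin{equation}\label{eq:poly}
\|\Pi_Vu\|_\infty\leq\frac{k^2}{|V|}\int_V|u|.
\end{equation}
In particular, $\sup_Vg^2\lesssim|V|^{-1}\int_Vg^2$ for every polynomial $g$ of degree less than $k$.

Next, consider a partition
\begin{equation}\label{eq:part}
\alpha=\tau_1=\dots=\tau_k<\tau_{k+1}\leq\dots\leq\tau_m<\tau_{m+1}=\dots=\tau_{m+k}=\beta
\end{equation}
of an interval $[\alpha,\beta]$, with $\tau_i<\tau_{i+k}$ for all $i$. The B-splines $N_1,\dots,N_m$ form a basis of the splines of order $k$ with these knots. They are nonnegative, their sum is $1$, and $N_i$, extended by zero, is a spline on $\mathbb R$ with knots $\tau_i,\dots,\tau_{i+k}$ and support $[\tau_i,\tau_{i+k}]$. If $(a_{ij})$ is the inverse of the Gram matrix $(\langle N_i,N_j\rangle)$, the orthogonal projection onto their span has the kernel
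\[
K(x,t)=\sum_{i,j=1}^ma_{ij}N_i(x)N_j(t).
\]

\begin{thm}[{\cite[Theorem~1.2 and Lemma~2.1]{PS}}]\label{thm:PS}
Let $h_{ij}$ be the length of the longest knot interval in the convex hull of $\supp N_i\cup\supp N_j$, and let $U_{ij}=(\tau_{\min(i,j)},\tau_{\max(i,j)+1})$. There is $q\in(0,1)$, depending only on $k$, such that
\begin{align}
|a_{ij}|&\lesssim\frac{q^{|i-j|}}{h_{ij}},&&1\leq i,j\leq m,\label{eq:gram}\\
|K(x,t)|&\lesssim\frac{q^{|i-j|}}{|U_{ij}|},&&x\in(\tau_i,\tau_{i+1}),\ t\in(\tau_j,\tau_{j+1}).\label{eq:kernel}
\end{align}
\end{thm}

The letter $q$ keeps this meaning throughout.

\section{Periodic splines}\label{sec:periodic}
For $n\geq k$, let $Z_n$ be the set $\{s_1,\dots,s_n\}$, without multiplicities. The components of $\T\setminus Z_n$ are the \emph{grid intervals}, and $\cI_n$ denotes their collection. For nonempty sets $E,F\subset\T$, put
\[
d_n(E,F)=\min\{\card(A\cap Z_n):A\text{ is an arc meeting both $E$ and $F$}\},
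\]
where we identify a point with the set consisting of it. Three properties are immediate.
\begin{enumerate}[(D1)]
\item If $x\in I\in\cI_n$, then $d_n(x,F)=d_n(I,F)$, since adjoining $I$ to an arc that meets it adds no knots.
\item For $n>k$, we have $d_{n-1}(E,F)\geq d_n(E,F)-1$.
\item Given $J\in\cI_n$ and $\ell\geq0$, at most two $I\in\cI_n$ satisfy $d_n(J,I)=\ell$.
\end{enumerate}

We also have
\begin{equation}\label{eq:diag}
\sum_{i=1}^n\hat f_i(x)^2\lesssim\frac1{|I|},\qquad x\in I\in\cI_n.
\end{equation}
Indeed, $g=\sum_{i\leq n}\hat f_i(x)\hat f_i$ is a polynomial of degree less than $k$ on $I$, so $g(x)^2\lesssim|I|^{-1}\|g\|_2^2$. Both $g(x)$ and $\|g\|_2^2$ equal the left side of \eqref{eq:diag}.

\subsection{Periodic projections}
For $u\in L^1(\T)$ and $n\geq k$, let $\hat P_nu=\sum_{i\leq n}\langle u,\hat f_i\rangle\hat f_i$ be the orthogonal projection of $u$ onto $\hat{\mathcal S}_n$.

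\begin{prop}\label{prop:proj}
Let $n\geq k$ and $I\in\cI_n$. If $u\in L^1(\T)$ vanishes outside a nonempty set $E$, then
\[
\sup_I|\hat P_nu|\lesssim q^{d_n(I,E)}\inf_I\cM u.
\]
\end{prop}

\begin{proof}
After a rotation, $s_1=0$. Regard functions on $\T$ as periodic functions on $\mathbb R$, and repeat the knots $s_1,\dots,s_n$ periodically with their multiplicities. For a large integer $L$, take the partition \eqref{eq:part} of $[-L,L]$ whose interior knots are the periodic knots in $(-L,L)$, and let $P_L$ be its orthogonal spline projection. Each nonempty interval $(\tau_i,\tau_{i+1})$ is a copy of a member of $\cI_n$. Identify $I$ with its copy in $(0,1)$ and fix $x,y\in I$.

We first show that $P_Lu(x)\to\hat P_nu(x)$ as $L\to\infty$. Put $r=u-\hat P_nu$. If $k<j\leq m-k$, all knots of $N_j$ are interior, so $\sum_{\nu\in\mathbb Z}N_j(\cdot+\nu)$ belongs to $\hat{\mathcal S}_n$, and therefore $\int_{\mathbb R}rN_j=0$. Let $B$ be the set of the other $2k$ indices. Since $P_L$ reproduces the restriction of $\hat P_nu$ to $[-L,L]$,
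\[
P_Lu(x)-\hat P_nu(x)=P_Lr(x)=\sum_iN_i(x)\sum_{j\in B}a_{ij}\int_{\mathbb R}rN_j.
\]
The integrals are at most $k\|r\|_{L^1(\T)}$ in modulus, and $h_{ij}\geq\min_{J\in\cI_n}|J|$, independently of $L$. The distance between $B$ and $\{i:N_i(x)\neq0\}$ tends to infinity with $L$. By \eqref{eq:gram}, the right side tends to zero.

It remains to bound $P_Lu(x)$. Write $I=(\tau_i,\tau_{i+1})$. By \eqref{eq:kernel},
\[
|P_Lu(x)|\lesssim\sum_j\frac{q^{|i-j|}}{|U_{ij}|}\int_{U_{ij}}|u|,
\]
where we sum over those $j$ for which the image of $(\tau_j,\tau_{j+1})$ in $\T$ meets $E$. For such $j$, the image of $U_{ij}$ is an arc that meets $I$ and $E$ and contains at most $|i-j|$ points of $Z_n$. Hence $|i-j|\geq d_n(I,E)$. The mean of $|u|$ over $U_{ij}$ is at most $\cM u(y)$ if $|U_{ij}|\leq1$, and at most $2\|u\|_{L^1(\T)}\leq2\cM u(y)$ otherwise. Summing the geometric series gives $|P_Lu(x)|\lesssim q^{d_n(I,E)}\cM u(y)$, and we let $L\to\infty$.
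\end{proof}

\subsection{Periodic orthonormal spline functions}
The following definition replaces the one in \cite{KP}, which is given in terms of B-spline coefficients.

\begin{defin}
For $n>k$, the \emph{characteristic interval} $J_n$ is a fixed grid interval $I\in\cI_n$ for which $\int_I\hat f_n^2$ is maximal.
\end{defin}

\begin{lem}\label{lem:local}
Let $n>k$. Then
\begin{equation}\label{eq:mass}
\int_{J_n}\hat f_n^2\gtrsim1.
\end{equation}
Moreover, if $u\in L^1(\T)$ vanishes outside a nonempty set $E$, then
\begin{equation}\label{eq:local}
\int_\T|u\hat f_n|\lesssim|J_n|^{1/2}q^{d_n(J_n,E)}\inf_{J_n}\cM u.
\end{equation}
\end{lem}

\begin{proof}
For $v=|u|\sgn\hat f_n$ we have $\hat P_nv-\hat P_{n-1}v=\hat f_n\int_\T|u\hat f_n|$. Given $I\in\cI_n$, apply Proposition~\ref{prop:proj} to $\hat P_nv$ on $I$, and to $\hat P_{n-1}v$ on the member of $\cI_{n-1}$ that contains $I$. By (D1) and (D2), this yields
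\begin{equation}\label{eq:rankone}
\sup_I|\hat f_n|\cdot\int_\T|u\hat f_n|\lesssim q^{d_n(I,E)}\inf_I\cM u,\qquad I\in\cI_n.
\end{equation}
Put $\mu(I)=\int_I\hat f_n^2$. Using \eqref{eq:rankone} twice, with the functions $\charfun_{J_n}$ and $\charfun_I$, we get
\[
\mu(I)^2\leq\mu(I)\mu(J_n)
\leq\Big(\sup_I|\hat f_n|\int_{J_n}|\hat f_n|\Big)\Big(\sup_{J_n}|\hat f_n|\int_I|\hat f_n|\Big)
\lesssim q^{2d_n(J_n,I)}.
\]
By (D3), it follows that
\[
1=\sum_{I\in\cI_n}\mu(I)\leq\mu(J_n)^{1/2}\sum_{I\in\cI_n}\mu(I)^{1/2}\lesssim\mu(J_n)^{1/2},
\]
which is \eqref{eq:mass}. Consequently $\sup_{J_n}|\hat f_n|\gtrsim|J_n|^{-1/2}$, and \eqref{eq:local} follows from \eqref{eq:rankone} with $I=J_n$.
\end{proof}

\subsection{Packing of characteristic intervals}
The next inequality is all we need to know about the relative position of the intervals $J_n$.

\begin{lem}\label{lem:carleson}
For $z\in\T$, $0<\theta<1$ and every measurable function $\varphi\geq0$,
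\[
\sum_{n>k}\theta^{d_n(J_n,z)}|J_n|\inf_{J_n}\varphi\lesssim\frac1{1-\theta}\int_\T\varphi.
\]
\end{lem}

\begin{proof}
Let $\delta_n(x)=\dist(x,Z_n\cup\{z\})$. For $\eta>0$, the set $\{x\in J_n:\delta_n(x)<\eta|J_n|\}$ has measure at most $4\eta|J_n|$. By \eqref{eq:diag}, the integral of $\hat f_n^2$ over this set is $\lesssim\eta$. If $\eta$ is small enough, depending only on $k$, then by \eqref{eq:mass} this is at most half of the integral over $J_n$. Thus
\begin{equation}\label{eq:lower}
|J_n|\lesssim\int_{J_n}\delta_n\hat f_n^2.
\end{equation}

We claim that for every $x\neq z$ that is not one of the knots,
\begin{equation}\label{eq:pointwise}
\sum_{n>k}\theta^{d_n(x,z)}\delta_n(x)\hat f_n(x)^2\lesssim\frac1{1-\theta}.
\end{equation}
For each $n$, we have $d_n(x,z)=\card(A\cap Z_n)$ for one of the two closed arcs $A$ with endpoints $x$ and $z$. So it suffices to fix one such arc $A$ and an integer $\ell\geq0$, and to show that
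\[
\sum_{n\in\Lambda}\delta_n(x)\hat f_n(x)^2\lesssim1,\qquad\text{where }\Lambda=\{n>k:\card(A\cap Z_n)=\ell\}.
\]
We may assume $\Lambda\neq\emptyset$. Since the sets $Z_n$ increase, $A\cap Z_n$ is the same set for all $n\in\Lambda$. Move from $x$ along $A$ until this set or the point $z$ is first reached, and let $\rho$ be the length travelled. For every $n\in\Lambda$, we have $\delta_n(x)\leq\rho$, while the member of $\cI_n$ containing $x$ has length at least $\rho$. Hence \eqref{eq:diag} gives, for every $N\in\Lambda$,
\[
\sum_{n\in\Lambda,\ n\leq N}\delta_n(x)\hat f_n(x)^2\leq\rho\sum_{n\leq N}\hat f_n(x)^2\lesssim1.
\]
This proves \eqref{eq:pointwise}.

Finally, \eqref{eq:lower} and (D1) show that
\[
\sum_{n>k}\theta^{d_n(J_n,z)}|J_n|\inf_{J_n}\varphi
\lesssim\sum_{n>k}\int_{J_n}\theta^{d_n(x,z)}\delta_n(x)\hat f_n(x)^2\varphi(x)\dif x,
\]
and the lemma follows from \eqref{eq:pointwise}.
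\end{proof}

\section{A technical estimate}\label{sec:techn}
We now combine Lemmas~\ref{lem:local} and~\ref{lem:carleson} to control the bad part of a Calder\'on--Zygmund decomposition.

\begin{lem}\label{lem:bad}
Let $1<p<2$, and let $G\neq\T$ be an open subset of $\T$ with components $V_j$. Suppose that $b\in L^p(\T)$ vanishes outside $G$ and that $\Pi_{V_j}b=0$ for all $j$. Then
\[
\sum_{n>k}|\langle b,\hat f_n\rangle|^p\,\|\hat f_n\|_{L^1(G^c)}^{2-p}\lesssim_p\|b\|_p^p.
\]
\end{lem}

\begin{proof}
Put $b_j=b\charfun_{V_j}$. Fix $n>k$ and let $\Gamma_n=\{j:V_j\cap Z_n\neq\emptyset\}$. If $j\notin\Gamma_n$, then $\hat f_n$ is a polynomial of degree less than $k$ on $V_j$, so $\langle b_j,\hat f_n\rangle=0$. For the remaining indices we have
\begin{equation}\label{eq:weights}
\sum_{j\in\Gamma_n}q^{d_n(J_n,V_j)}\leq2\sum_{I\in\cI_n}q^{d_n(J_n,I)}\lesssim1.
\end{equation}
Indeed, an arc that contains $J_n$ and meets the open set $V_j$ also meets it in a point outside $Z_n$. So $V_j$ meets some $I\in\cI_n$ with $d_n(J_n,I)\leq d_n(J_n,V_j)$. If $j\in\Gamma_n$, then $V_j\not\subset I$, so $V_j$ contains an endpoint of $I$. Each $I$ therefore arises from at most two indices $j\in\Gamma_n$, and (D3) gives \eqref{eq:weights}.

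By \eqref{eq:local}, H\"older's inequality and \eqref{eq:weights},
\begin{equation}\label{eq:coeff}
\begin{aligned}
|\langle b,\hat f_n\rangle|^p
&\lesssim|J_n|^{p/2}\Big(\sum_{j\in\Gamma_n}q^{d_n(J_n,V_j)}\inf_{J_n}\cM b_j\Big)^p\\
&\lesssim|J_n|^{p/2}\sum_jq^{d_n(J_n,V_j)}\inf_{J_n}(\cM b_j)^p.
\end{aligned}
\end{equation}
On the other hand, $\charfun_{G^c}$ vanishes outside $V_j^c$, so \eqref{eq:local} also gives
\begin{equation}\label{eq:tail}
\|\hat f_n\|_{L^1(G^c)}\lesssim|J_n|^{1/2}q^{d_n(J_n,V_j^c)}\qquad\text{for every }j.
\end{equation}
The union of $J_n$, an arc from $J_n$ to $V_j$ and an arc from $J_n$ to $V_j^c$ is connected, so it meets $\partial V_j$. Hence
\[
d_n(J_n,V_j)+d_n(J_n,V_j^c)\geq\min_{z\in\partial V_j}d_n(J_n,z).
\]
Set $\theta=q^{2-p}$, so that $q<\theta<1$. Multiply \eqref{eq:coeff} by $\|\hat f_n\|_{L^1(G^c)}^{2-p}$, and in the $j$th term use \eqref{eq:tail} with that index $j$. We obtain
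\[
|\langle b,\hat f_n\rangle|^p\,\|\hat f_n\|_{L^1(G^c)}^{2-p}
\lesssim\sum_j\sum_{z\in\partial V_j}\theta^{d_n(J_n,z)}|J_n|\inf_{J_n}(\cM b_j)^p.
\]
Now sum over $n$ and apply Lemma~\ref{lem:carleson} with $\varphi=(\cM b_j)^p$. As $\partial V_j$ has at most two points, the total is
\[
\lesssim_p\sum_j\|\cM b_j\|_p^p\lesssim_p\sum_j\|b_j\|_p^p=\|b\|_p^p.\qedhere
\]
\end{proof}

\section{Proof of the Main Theorem}\label{sec:main}
\begin{proof}[Proof of Theorem~\ref{thm:uncond}]
Let $(\varepsilon_n)_{n>k}$ be a finitely supported sequence with $|\varepsilon_n|\leq1$, and define
\[
Tf=\sum_{n>k}\varepsilon_n\langle f,\hat f_n\rangle\hat f_n.
\]
We will show that
\begin{equation}\label{eq:strong}
\|Tf\|_p\lesssim_p\|f\|_p,\qquad1<p<\infty,
\end{equation}
and that the functions $\hat f_n$ span a dense subspace of $L^p(\T)$. These two facts prove the theorem, because the $k$ omitted operators $f\mapsto\langle f,\hat f_n\rangle\hat f_n$, $n\leq k$, are bounded on $L^p(\T)$.

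The operator $T$ is a self-adjoint contraction on $L^2(\T)$. By the Marcinkiewicz interpolation theorem and duality, \eqref{eq:strong} follows from a uniform weak type $(p,p)$ bound for every $1<p<2$. By homogeneity, it is thus enough to prove
\begin{equation}\label{eq:weak}
|\{|Tf|>3\}|\lesssim_p\|f\|_p^p,\qquad1<p<2.
\end{equation}

The open set $G=\{\cM f>1\}$ satisfies $|G|\lesssim_p\|f\|_p^p$. If $G=\T$, this already gives \eqref{eq:weak}. Otherwise, let $V_j$ be the components of $G$ and put
\[
h=f\charfun_{G^c}+\sum_j\Pi_{V_j}f,\qquad b=f-h.
\]
We have $\cM f\leq1$ at the endpoints of $V_j$. Letting open arcs shrink to the closure of $V_j$, we see that the mean of $|f|$ over $V_j$ is at most $1$. So $|h|\leq k^2$ on $G$ by \eqref{eq:poly}, and $|h|=|f|\leq1$ almost everywhere on $G^c$. Therefore
\begin{equation}\label{eq:CZ}
\|h\|_2^2\lesssim\|h\|_p^p\lesssim\|f\|_p^p+|G|\lesssim_p\|f\|_p^p,
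\qquad\|b\|_p\lesssim_p\|f\|_p.
\end{equation}
Moreover, $b$ satisfies the hypotheses of Lemma~\ref{lem:bad}.

Write $c_n=\langle b,\hat f_n\rangle$ and $w_n=\|\hat f_n\|_{L^1(G^c)}$ for $n>k$, and split $Tb=F_1+F_2$, where
\[
F_1=\sum_{n:|c_n|>w_n}\varepsilon_nc_n\hat f_n,\qquad
F_2=\sum_{n:|c_n|\leq w_n}\varepsilon_nc_n\hat f_n.
\]
We use the triangle inequality for $F_1$ and orthogonality for $F_2$. Since $1<p<2$, Lemma~\ref{lem:bad} gives
\begin{align*}
\|F_1\|_{L^1(G^c)}+\|F_2\|_2^2
&\leq\sum_{n:|c_n|>w_n}|c_n|w_n+\sum_{n:|c_n|\leq w_n}c_n^2\\
&\leq\sum_{n>k}|c_n|^pw_n^{2-p}\lesssim_p\|b\|_p^p.
\end{align*}
As $Tf=Th+F_1+F_2$, Chebyshev's inequality and \eqref{eq:CZ} now yield
\[
|\{|Tf|>3\}|\leq|G|+\|h\|_2^2+\|F_1\|_{L^1(G^c)}+\|F_2\|_2^2\lesssim_p\|f\|_p^p.
\]
This proves \eqref{eq:weak}, and hence \eqref{eq:strong}.

It remains to check density. Let $u$ be continuous, let $x$ be a point that is not a knot, and let $\eta>0$. Choose an open arc $U\neq\T$ containing $x$ on which $|u-u(x)|\leq\eta$. Since $\hat P_n$ reproduces constants, Proposition~\ref{prop:proj}, applied to $(u-u(x))\charfun_U$ and to $(u-u(x))\charfun_{U^c}$, gives
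\[
|\hat P_nu(x)-u(x)|\lesssim\eta+q^{d_n(x,U^c)}\|u\|_\infty.
\]
The knots are dense, so $d_n(x,U^c)\to\infty$. Thus $\hat P_nu\to u$ almost everywhere. The same proposition gives $\|\hat P_nu\|_\infty\lesssim\|u\|_\infty$, so $\hat P_nu\to u$ in $L^p(\T)$ by dominated convergence. Continuous functions are dense in $L^p(\T)$, and the proof is complete.
\end{proof}

\end{document}
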